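\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cconv}{\mathop{\overline{\mathrm{conv}}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{Asymptotic convexity and delta-points without reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

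\begin{abstract}
  Reflexive asymptotically uniformly convex (AUC) spaces are known to
  have no $\Delta$-points. We determine what happens without
  reflexivity. An AUC space has the Radon--Nikod\'ym property if and
  only if none of its equivalent AUC norms has a $\Delta$-point.

  We also find the exact threshold in terms of the modulus of
  asymptotic convexity. A linear lower bound excludes $\Delta$-points,
  whereas every lower bound of order $o(t)$ near zero is compatible
  with a Daugavet-point.

  Finally we prove that every interior point of the set of
  $\Delta$-points is a super $\Delta$-point. Thus the $\Delta$-points
  of an AUC space are nowhere dense in the sphere, and the diametral
  local diameter two property is equivalent to the diametral diameter
  two property.
\end{abstract}

\maketitle

\section{Introduction}

A unit vector $x$ of a Banach space is a $\Delta$-point if each slice
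of the unit ball that contains $x$ has points at distance almost $2$
from $x$, and it is a Daugavet-point if all slices do. Abrahamsen,
Haller, Lima and Pirk \cite{AHLP} introduced these notions in order to
localize the diametral local diameter two property (DLD2P) and the
Daugavet property.

Such points occur in very regular spaces. Veeorg \cite{Vee1} found a
Daugavet-point in a space with the Radon--Nikod\'ym property (RNP).
Every infinite-dimensional space can be renormed to have a
$\Delta$-point \cite{AAL}, and $\ell_2$ can be renormed to have a
Daugavet-point \cite{HLPV}. An obstruction must therefore involve the
norm itself. Abrahamsen, Lima, Martiny and Perreau \cite{ALMP} proved
that there are no $\Delta$-points in asymptotically uniformly smooth
spaces, in \emph{reflexive} asymptotically uniformly convex (AUC)
spaces, or in the James tree space $JT$. Veeorg \cite{Vee2} then showed
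that a quasi-denting point is never a $\Delta$-point. In \cite{AAL}
the first two results were extended to the larger class of
$\mathfrak D$-points, and weak$^*$ AUC duals were shown to have no
weak$^*$ $\Delta$-points.

In these theorems on asymptotic convexity, the unit ball is compact for
the topology that defines the modulus. To our knowledge the case of a
general AUC space has remained open, as has the question raised at the
end of \cite[Section~4]{ALMP} of whether all unit vectors of such a
space are quasi-denting. This paper settles both problems.

The paper is organized as follows. Section~\ref{sec:prelim} contains
the definitions and the known facts that we need. In
Section~\ref{sec:quasi} we replace reflexivity by the RNP. In fact, if
$X$ has the Kadets and Krein--Milman properties, then all its unit
vectors are quasi-denting, so it has no $\Delta$-points. The same holds
whenever its modulus of asymptotic convexity satisfies
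$\bar\delta_X(t)\ge ct$ for some $c>0$.

The next two sections contain the main results, which show that these
conditions are optimal. In Section~\ref{sec:example} we construct AUC
spaces with Daugavet-points. Their modulus can be made to dominate that
of $\ell_p$ for any given $1<p<\infty$, or to dominate near zero any
given function of order $o(t)$. In Section~\ref{sec:RNP} we prove that
\emph{every} AUC space without the RNP has an equivalent AUC norm with
a $\Delta$-point. So the RNP is exactly the isomorphic hypothesis that
should replace reflexivity in the theorem of \cite{ALMP}.

In Section~\ref{sec:open} we ask how many $\Delta$-points an AUC space
can have, and show that they are nowhere dense in the sphere. This
follows from a theorem valid in every Banach space, which also shows
that the DLD2P implies the diametral diameter two property (DD2P). That
answers \cite[Question~4.1]{BLR}, which was recently recorded as open
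in \cite{GMR}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an infinite-dimensional real Banach space with unit
ball $B_X$ and unit sphere $S_X$. We regard $X$ as a subspace of
$X^{**}$, write $h(z)$ for the action of $h\in X^*$ on $z\in X^{**}$,
and write $\cconv^*$ for the weak$^*$ closed convex hull. A
\emph{slice} of a set is a non-empty intersection of that set with an
open half-space.

A point $x\in S_X$ is a \emph{Daugavet-point} if
$\sup_{y\in S}\norm{x-y}=2$ for all slices $S$ of $B_X$. It is a
\emph{$\Delta$-point} if this holds for the slices containing $x$, and
a \emph{super $\Delta$-point} \cite{MPR} if it holds for all relative
weak neighborhoods $S$ of $x$ in $B_X$. The set of $\Delta$-points is
clearly norm closed. The space has the \emph{DLD2P} (respectively the
\emph{DD2P}) if all its unit vectors are $\Delta$-points (respectively
super $\Delta$-points).

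The Kuratowski measure $\alpha(A)$ is the infimum of the $\eps>0$ for
which $A$ is a finite union of sets of diameter at most $\eps$. A point
$x\in S_X$ is \emph{quasi-denting} if it lies in slices of $B_X$ of
arbitrarily small Kuratowski measure.

\begin{thm}[{Veeorg \cite[Corollary~2.2]{Vee2}}]\label{thm:Veeorg}
  If $x$ is a $\Delta$-point, then $\alpha(S)=2$ for every slice $S$
  of $B_X$ containing $x$. In particular, $x$ is not quasi-denting.
\end{thm}

Let $\cof(X)$ be the family of closed finite-codimensional subspaces of
$X$. For $t>0$ and $x\in S_X$ put
\[
  \bar\delta_X(t,x)=\sup_{Y\in\cof(X)}\,\inf_{y\in S_Y}\norm{x+ty}-1,
  \qquad
  \bar\delta_X(t)=\inf_{x\in S_X}\bar\delta_X(t,x).
\]
The space is \emph{AUC} if $\bar\delta_X(t)>0$ for all $t>0$. The
function $\bar\delta_X(t,\cdot)$ is $1$-Lipschitz, and
$\bar\delta_X(t)/t$ is non-decreasing with values in $[0,1]$. We will
use the standard reformulation in terms of nets.

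\begin{lem}\label{lem:nets}
  \leavevmode
  \begin{enumerate}
  \item\label{nets:a} If $R>0$, $\norm{x}\le R$, and $(y_i)$ is a
    bounded weakly null net with $\norm{y_i}\ge t>0$, then
    $\liminf_i\norm{x+y_i}\ge\norm{x}+R\,\bar\delta_X(t/R)$.
  \item\label{nets:b} Suppose that for each $t>0$ there is $\delta>0$
    such that $\norm{x}\le1-\delta$ whenever $x$ is the weak limit of a
    net $(z_i)\subset B_X$ with $\norm{z_i-x}\ge t$. Then $X$ is AUC.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part \ref{nets:a} is trivial for $x=0$. Otherwise, since
  $\dist(y_i,Y)\to0$ for every $Y\in\cof(X)$, convexity gives the lower
  bound $\norm{x}+\norm{x}\bar\delta_X(t/\norm{x})$, and we use the
  monotonicity of $\bar\delta_X(s)/s$. For \ref{nets:b}, let $x\in S_X$
  and $1+\bar\delta_X(t,x)<\rho<2+t$. Choose $y_Y\in S_Y$ with
  $\norm{x+ty_Y}<\rho$ for each $Y\in\cof(X)$. The net $(y_Y)$ is
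  weakly null, so the hypothesis for $t/(2+t)$ gives
  $1/\rho\le1-\delta$.
\end{proof}

By \ref{nets:a}, an AUC space has the \emph{Kadets property}: each unit
vector has relative weak neighborhoods in $B_X$ of arbitrarily small
diameter. An AUC space also has the \emph{point of continuity property}
(PCP): every non-empty bounded set has non-empty relatively weakly open
subsets of arbitrarily small diameter (\cite{JLPS}, see also
\cite{Gir}). It need not have the RNP, since Girardi \cite{Gir} proved
that $JT_*$ and $JT^*$ are AUC.

Recall that $X$ has the RNP if and only if every non-empty separable
closed bounded convex subset has slices of arbitrarily small diameter.
The RNP implies the \emph{Krein--Milman property} (KMP): every
non-empty closed bounded convex subset has an extreme point. See
\cite{DU} for these facts.

Lastly, passing to the weak$^*$ closed convex hull does not change the
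diameter of a subset of $X^{**}$. In particular, if $D\subset X$ is
bounded and $W$ is relatively weak$^*$ open in the weak$^*$ closure of
$D$, then $\diam W=\diam(W\cap D)$.

\section{Quasi-denting points}\label{sec:quasi}

This section gives two conditions that exclude $\Delta$-points in
non-reflexive spaces. The first one is the hypothesis under which
Molt\'o, Orihuela, Troyanski and Valdivia \cite{MOTV} obtained locally
uniformly rotund renormings. The extreme point argument that we use for
it is classical, and goes back to Lin, Lin and Troyanski \cite{LLT}.

\begin{thm}\label{thm:positive}
  Assume one of the following.
  \begin{enumerate}
  \item\label{pos:a} $X$ has the Kadets property and the KMP.
  \item\label{pos:b} There is $c>0$ such that $\bar\delta_X(t)\ge ct$
    for all $t>0$.
  \end{enumerate}
  Then every point of $S_X$ is quasi-denting, and $X$ has no
  $\Delta$-points.
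\end{thm}

\begin{proof}
  Fix $x\in S_X$ and $\eps>0$. Let $L$ be the weak$^*$ compact set of
  points of $B_{X^{**}}$ all of whose relative weak$^*$ neighborhoods
  have diameter greater than $\eps$. In both cases $X$ has the Kadets
  property, so $L\cap S_X=\emptyset$.

  It is enough to prove that $x\notin\cconv^*L$. Indeed, there are then
  $h\in X^*$ and $a<h(x)$ such that the weak$^*$ compact set
  $\{z\in B_{X^{**}}:h(z)\ge a\}$ misses $L$. This set is covered by
  finitely many sets of diameter at most $\eps$, so $x$ lies in a slice
  $S$ with $\alpha(S)\le\eps$. Hence $x$ is quasi-denting and
  Theorem~\ref{thm:Veeorg} applies. Suppose then that $x\in\cconv^*L$.

  \ref{pos:a} Take $f\in S_{X^*}$ with $f(x)=1$, and consider the face
  $F=\{z\in\cconv^*L:f(z)=1\}$ of $\cconv^*L$. The set $F\cap X$ is a
  non-empty closed convex subset of $S_X$, so it has an extreme point
  $e$. Let $e=(z_1+z_2)/2$ with $z_1,z_2\in F$. Given $\eta>0$, choose
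  a relative weak$^*$ neighborhood $W$ of $e$ in $B_{X^{**}}$ with
  $\diam W<\eta$. Then $\{z\in B_{X^{**}}:(z+z_2)/2\in W\}$ is a
  neighborhood of $z_1$ of diameter at most $2\eta$, and it meets $X$
  by Goldstine's theorem. Thus $z_1\in X$, so $z_2\in X$ and
  $z_1=z_2=e$. It follows that $e$ is extreme in $F$, and hence in
  $\cconv^*L$. Milman's theorem gives $e\in L\cap S_X$, a
  contradiction.

  \ref{pos:b} Let $W\ni x$ be relatively weak$^*$ open in $B_{X^{**}}$
  with $\diam W<c\eps/2$. There are $z_1,\dots,z_k\in L$ whose average
  lies in $W$, and so there are relatively open sets $W_j\ni z_j$ with
  $\frac1k\sum_jW_j\subset W$. Every neighborhood of $z_j$ contains
  $u,v\in W_j\cap X$ with $\norm{u-v}>\eps$, and as the neighborhood
  shrinks these differences form a weakly null net. By
  Lemma~\ref{lem:nets}\ref{nets:a} we can choose
  $u_j,v_j\in W_j\cap X$ one pair at a time so that
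  \[
    \Bigl\|\sum_{j=1}^l(u_j-v_j)\Bigr\|\ge\frac{lc\eps}{2}
    \qquad(1\le l\le k).
  \]
  For $l=k$ this gives $\diam W\ge c\eps/2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:RNP}
  In an AUC space with the RNP every unit vector is quasi-denting, and
  there are no $\Delta$-points.
\end{cor}

Besides reflexive AUC spaces, this covers $JT$, which is AUC and a
separable dual. It was treated by a direct computation in
\cite[Section~5]{ALMP}.

\section{A space of dyadic functions}\label{sec:example}

We now show that asymptotic uniform convexity alone does not even
exclude Daugavet-points. By Theorem~\ref{thm:positive}\ref{pos:b} and
the monotonicity of $\bar\delta_X(t)/t$, a space with a $\Delta$-point
satisfies $\bar\delta_X(t)=o(t)$ as $t\to0$. The next theorem says that
this estimate cannot be improved.

\begin{thm}\label{thm:example}
  Let $\omega\colon(0,\infty)\to[0,\infty)$ satisfy one of the
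  following.
  \begin{enumerate}
  \item\label{ex:a} $\omega(t)=(1+t^p)^{1/p}-1$ for some $1<p<\infty$.
  \item\label{ex:b} $\sup_{t>0}\omega(t)/t<1$ and
    $\lim_{t\to0}\omega(t)/t=0$.
  \end{enumerate}
  Then there is a separable AUC space $X$ with a Daugavet-point such
  that $\bar\delta_X(t)\ge\omega(t)$ for all $t>0$.
\end{thm}

The construction is modeled on $JT_*$, with oscillations over disjoint
dyadic intervals in place of sums over segments. Let $\mathcal D_n$ be
the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-n}$.
Let $E_n$ be the space of functions that are constant on each member of
$\mathcal D_n$, let $E=\bigcup_nE_n$, and let $P_n\colon E\to E_n$ be
the conditional expectation. For $h\in E$ write
$\osc(h,I)=\max_Ih-\min_Ih$.

Fix a convex, Lipschitz, strictly increasing function
$\psi\colon[0,2]\to[0,1]$ with $\psi(0)=0$ and $\psi(2)=1$. For
$h\in E$ with $\norm{h}_\infty\le1$ put
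\[
  \Psi(h)=\sup_{\mathcal A}\sum_{I\in\mathcal A}\psi(\osc(h,I)),
\]
where $\mathcal A$ runs over the finite families of pairwise disjoint
dyadic intervals. Define
\[
  G=\{h\in E:\norm{h}_\infty\le1,\ \Psi(h)\le1\},\qquad
  \norm{x}=\sup_{h\in G}\int_0^1hx\quad(x\in E).
\]
The set $G$ is convex and symmetric, and it contains $\one_I$ for each
dyadic $I$. So this is a norm, and $\norm{x}=\int x$ when $x\ge0$. Let
$X_\psi$ be the completion of $E$.

Since $P_n$ does not increase the oscillation on any dyadic interval,
$P_nG\subset G$. Hence $P_n$ extends to a norm one projection on
$X_\psi$, and the compact set $G\cap E_n$ norms $E_n$. By the bipolar
theorem, $G\cap E_n$ is the dual unit ball of $E_n$.

Asymptotic convexity will come from the following way of gluing two
functions.

\begin{lem}\label{lem:glue}
  Let $h\in E_m$ and $g\in E$ take values in $[-1,1]$. There is
  $w\in E$ with values in $[-1,1]$ such that
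  \[
    \Psi(w)\le\Psi(h)+\Psi(g),\qquad w-g\in E_m,
  \]
  and $|w-h|\le\osc(g,J)$ on each $J\in\mathcal D_m$.
\end{lem}

\begin{proof}
  For dyadic $I$ let $R_I=[\min_Ih,\max_Ih]$. Fix $J\in\mathcal D_m$.
  The intervals $R_I$ with $I\supset J$, together with $[-1,1]$, form a
  finite chain whose least member is the singleton $R_J$. By
  interpolating the endpoints linearly between consecutive distinct
  members, we extend this chain to an increasing family of intervals
  $R_J(\ell)$ of length $\ell$, $0\le\ell\le2$. If $I\supset J$ and
  $\ell\ge\osc(h,I)$, then $R_J(\ell)$ depends only on $I$ and $\ell$,
  because it is determined by the part of the chain from $R_I$ upwards.

  Put $\ell_J=\osc(g,J)$. On $J$, let $w$ be $g$ plus the constant that
  moves its values into $R_J(\ell_J)$. This interval lies in $[-1,1]$
  and contains the value of $h$ on $J$. So only the estimate for
  $\Psi(w)$ needs proof.

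  Let $I$ be dyadic of length at least $2^{-m}$, and let $\ell$ be the
  largest of the numbers $\osc(h,I)$ and $\ell_J$, $J\subset I$. The
  intervals $R_J(\ell)$ with $J\subset I$ all coincide, and this common
  interval contains $w(I)$. Thus $\osc(w,I)\le\ell$, and for some
  dyadic $I'\subset I$ we have
  \[
    \psi(\osc(w,I))\le\psi(\osc(h,I))+\psi(\osc(g,I')).
  \]
  For shorter $I$ the same inequality holds with $I'=I$. It remains to
  sum over a disjoint family.
\end{proof}

For $0\le a\le1$ let $\kappa(a)=\sup_{0<s\le2}\psi(as)/\psi(s)$. Then
$\Psi(ah)\le\kappa(a)\Psi(h)$, and $\kappa(a)\le a$ by convexity.

\begin{prop}\label{prop:modulus}
  If $a,b\in[0,1]$ and $\kappa(a)+\kappa(b)\le1$, then
  $\bar\delta_{X_\psi}(t)\ge a+bt-1$ for all $t>0$.
\end{prop}

\begin{proof}
  Let $x\in E_n$ be a unit vector, normed by $h\in G\cap E_n$. Let
  $m\ge n$ and let $y\in E\cap\ker P_m$ be a unit vector, normed by
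  $g\in G$. Lemma~\ref{lem:glue}, applied to $ah$ and $bg$, gives
  $w\in G$ with $\int wy=b$ and
  \[
    \int|w-ah|\le2^{-m}\sum_{J\in\mathcal D_m}\osc(g,J)
    \le\psi^{-1}(2^{-m}).
  \]
  The last step uses Jensen's inequality and $\Psi(g)\le1$. Therefore
  \[
    \norm{x+ty}\ge a+bt-\norm{x}_\infty\psi^{-1}(2^{-m}).
  \]
  By density this holds for all unit vectors $y$ of
  $\ker P_m\in\cof(X_\psi)$. Letting $m\to\infty$ gives
  $\bar\delta_{X_\psi}(t,x)\ge a+bt-1$, and such $x$ are dense in the
  sphere.
\end{proof}

\begin{prop}\label{prop:Daugavet}
  Every $x\in E$ with $x\ge0$ and $\int x=1$ is a Daugavet-point of
  $X_\psi$.
\end{prop}

\begin{proof}
  We begin with a supply of functionals that almost norm $x$. Let
  $S_1,\dots,S_k\in\mathcal D_m$ be distinct, and let $s_j\in[0,2]$
  satisfy $\sum_j\psi(s_j)\le1$. Then
  \begin{equation}\label{eq:g}
    g=\one-\sum_{j=1}^ks_j\one_{S_j}\in G
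    \quad\text{and}\quad
    \int gx\ge1-2^{1-m}k\norm{x}_\infty.
  \end{equation}
  Indeed, $g$ is constant on each dyadic $I$ that contains no $S_j$,
  and for the other dyadic $I$ we have
  $\osc(g,I)\le\max\{s_j:S_j\subset I\}$.

  Now let $z^*$ be a norm one functional and $0<\delta<1$. We look for
  points $y$ of the unit ball with $z^*(y)>1-\delta$ that are far from
  $x$. Choose $n$ with $\rho=\norm{z^*|_{E_n}}>1-\delta$. On $E_n$ the
  functional $z^*$ is integration against $\rho h$, where $h$ is a
  boundary point of $G\cap E_n$. Thus $\norm{h}_\infty=1$ or
  $\Psi(h)=1$. Let $m\ge n$ and write $e_J=\one_J/|J|$. For
  $J\in\mathcal D_n$, the unit vector $e_J$ is the average of the $e_S$
  with $S\in\mathcal D_m$, $S\subset J$. Hence $z^*(e_S)\ge z^*(e_J)$
  for one such $S$, and $z^*(e_S)\le z^*(e_J)$ for one such $S$.

  If $h=-1$ on some $J\in\mathcal D_n$, we get $y=-e_S$ with
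  $z^*(y)\ge\rho$, and $\norm{x-y}=2$. If $h=1$ on some $J$, we get
  $y=e_S$ with $z^*(y)\ge\rho$. Then \eqref{eq:g} for $g=\one-2\one_S$
  gives $\norm{x-y}\ge2-2^{1-m}\norm{x}_\infty$.

  Suppose finally that $\Psi(h)=1$. There are disjoint dyadic intervals
  $I_1,\dots,I_k$, independent of $m$, such that
  $s_j=\osc(h,I_j)>0$ and $\sum_j\psi(s_j)=1$. Using left derivatives,
  put $a_j=\psi'(s_j)/\sum_is_i\psi'(s_i)$. Then $\sum_ja_js_j=1$. The
  inequality $\psi'(s_j)(\sigma_j-s_j)\le\psi(\sigma_j)-\psi(s_j)$
  shows that
  \begin{equation}\label{eq:support}
    \sum_ja_j\sigma_j\le1
    \quad\text{whenever }\sigma_j\in[0,2]\text{ and }
    \sum_j\psi(\sigma_j)\le1.
  \end{equation}
  Choose $S_j,T_j\in\mathcal D_m$ inside $I_j$ with
  $z^*(e_{S_j}-e_{T_j})\ge\rho s_j$, so in particular $S_j\ne T_j$. Set
  \[
    y=\sum_{j=1}^ka_j(e_{S_j}-e_{T_j}).
  \]
  For $v\in G$ we have $\int vy\le\sum_ja_j\osc(v,I_j)\le1$ by
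  \eqref{eq:support}. So $\norm{y}\le1$, and $z^*(y)\ge\rho$. The
  function $g$ of \eqref{eq:g} satisfies $\int gy=-\sum_ja_js_j=-1$,
  whence $\norm{x-y}\ge2-2^{1-m}k\norm{x}_\infty$. In each case we
  conclude by letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  It remains to choose $\psi$. In case \ref{ex:a} take
  $\psi(s)=(s/2)^q$, where $1/p+1/q=1$. Then $\kappa(a)=a^q$, and the
  maximum of $a+bt$ subject to $a^q+b^q\le1$ is $(1+t^p)^{1/p}$.

  In case \ref{ex:b} we may increase $\omega$ and assume that it is
  strictly positive. Choose $0<r<1$ with $\omega(t)\le r^2t$ for all
  $t$. Choose $1\ge t_1\ge t_2\ge\dots>0$ such that
  $\omega(t)\le r^{j+2}t$ for $t<t_j$, and put $\theta_j=(1-r)t_j$.
  Define
  \[
    \phi(s)=\theta_1\cdots\theta_i\quad(2r^{i+1}<s\le2r^i,\ i\ge0),
    \qquad
    \psi(s)=\int_0^s\phi\Big/\int_0^2\phi.
  \]
  As $\phi$ is positive, bounded and non-decreasing, $\psi$ has the
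  required properties. For $j\ge1$ we have
  $\phi(r^js)\le\theta_j\phi(s)$, and so $\kappa(r^j)\le r^j\theta_j$.
  Given $t>0$, take $j\ge1$ with $r^{j+2}t<\omega(t)\le r^{j+1}t$. Then
  $t\ge t_j$. Proposition~\ref{prop:modulus} with $a=1-r^j\theta_j$ and
  $b=r^j$ gives
  \[
    \bar\delta_{X_\psi}(t)\ge r^j(t-\theta_j)\ge r^{j+1}t\ge\omega(t).
    \qedhere
  \]
\end{proof}

By Theorem~\ref{thm:Veeorg}, the unit vector $\one$ of these spaces is
not quasi-denting. This answers the question from
\cite[Section~4]{ALMP}.

\section{The Radon--Nikod\'ym property}\label{sec:RNP}

Here we prove the converse of Corollary~\ref{cor:RNP}, up to renorming.
No separability is assumed.

\begin{thm}\label{thm:RNP}
  For an AUC space $X$ the following are equivalent.
  \begin{enumerate}
  \item\label{rnp:a} $X$ has the RNP.
  \item\label{rnp:b} For every equivalent AUC norm on $X$, all unit
    vectors are quasi-denting.
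  \item\label{rnp:c} No equivalent AUC norm on $X$ has a
    $\Delta$-point.
  \end{enumerate}
\end{thm}

We already know that
\ref{rnp:a}$\Rightarrow$\ref{rnp:b}$\Rightarrow$\ref{rnp:c}. For the
rest of the section, let $X$ be AUC and fail the RNP. We will build a
bush in $X$ with almost biorthogonal functionals, and then an AUC norm
whose sphere contains the bush. The first step follows the tradition of
Stegall's tree construction \cite{Ste} and of Schachermayer's work on
strongly regular sets \cite{Sch}.

The closed hyperplanes of $X$ also fail the RNP. After translating and
scaling, we find a non-empty separable closed convex set $D\subset B_X$,
a functional $f\in X^*$ and $\theta>0$ such that $f=1$ on $D$ and every
slice of $D$ has diameter at least $\theta$. Let $\widetilde D$ be the
weak$^*$ closure of $D$ in $X^{**}$, and let $Z$ be its set of extreme
points. A \emph{cell} is a non-empty relatively weak$^*$ open subset
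$V$ of $Z$, and we write $K(V)=\cconv^*V$. The first lemma is a variant
of Bourgain's lemma on convex combinations of slices (see \cite{GGMS}).

\begin{lem}\label{lem:cells}
  Let $V$ be a cell. Then $\diam V\ge\theta$ and $\dist(K(V),X)=0$.
  Moreover, for each $\eps>0$ there are cells $V_1,\dots,V_k\subset V$,
  with $k\ge2$, such that $\diam\frac1k\sum_jK(V_j)<\eps$.
\end{lem}

\begin{proof}
  By Choquet's lemma, the weak$^*$ slices containing an extreme point
  of $\widetilde D$ form a neighborhood base at that point. So there
  are $h\in X^*$ and $\gamma>0$ with
  $\{e\in Z:h(e)>s-\gamma\}\subset V$, where $s=\sup_Dh$. By the
  Krein--Milman theorem,
  \[
    \widetilde D=\conv\bigl(K(V)\cup
    \{z\in\widetilde D:h(z)\le s-\gamma\}\bigr).
  \]
  Hence, for $0<\eta<1$, each point of the slice
  $S_\eta=\{z\in D:h(z)>s-\eta\gamma\}$ is within $2\eta$ of $K(V)$.
  Letting $\eta\to0$ proves the first two assertions.

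  The PCP, applied to $S_{1/2}$, gives a non-empty relatively weak$^*$
  open set $W\subset\widetilde D$ with $\diam W<\eps/2$ on which
  $h>s-\gamma/2$. It contains the average of some $e_1,\dots,e_N\in Z$
  with $N\ge2$. More than half of these points, say $e_1,\dots,e_k$,
  satisfy $h(e_j)>s-\gamma$ and so belong to $V$. Choose cells with
  $e_j\in V_j\subset V$ and
  $\frac1N(\sum_{j\le k}V_j+\sum_{j>k}e_j)\subset W$. Then
  $\frac1k\sum_jV_j$ has diameter less than $\eps$, and so does its
  weak$^*$ closed convex hull $\frac1k\sum_jK(V_j)$.
\end{proof}

\begin{lem}\label{lem:stable}
  Let $V_1,\dots,V_k$ be cells, let $F\subset X$ be finite and let
  $\eps>0$. There are cells $U_j\subset V_j$, a seminorm
  $p(z)=\max_{h\in H}|h(z)|$ with $H\subset B_{X^*}$ finite, and
  $g_1,\dots,g_k\in X^*$ of norm at most $5/\theta$, such that
  \begin{enumerate}
  \item\label{st:a}
    $\|x-\sum_j\lambda_ju_j\|\le p(x-\sum_j\lambda_ju_j)+\eps$ whenever
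    $x\in F$, $u_j\in K(U_j)$ and $\sum_j|\lambda_j|\le1$;
  \item\label{st:b} $p(u-v)\le\eps$ whenever $u,v\in K(U_j)$;
  \item\label{st:c} $|g_i(u)-\delta_{ij}|\le\eps$ whenever
    $u\in K(U_j)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We may assume that $0\in F$ and $\eps\le\theta/(8k)$. Each of the
  three properties is preserved when the cells are shrunk.

  Fix $x$ and $\lambda$, and let $s$ be the supremum of
  $\|x-\sum_j\lambda_ju_j\|$ over $\prod_jV_j$. This is also the
  supremum over $\prod_jK(V_j)$. Some $h\in B_{X^*}$ satisfies
  $h(x-\sum_j\lambda_ju_j)>s-\eps/2$ at one point of $\prod_jV_j$,
  and hence on a product of smaller cells. The non-strict inequality
  passes to their weak$^*$ closed convex hulls. Do this successively
  for all $x\in F$ and all $\lambda$ in a finite $\eps/4$-net of the
  unit ball of $\ell_1^k$, and let $H$ consist of the functionals
  used. This gives \ref{st:a}, since both sides are $1$-Lipschitz in
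  $\lambda$. One more shrinking gives \ref{st:b}.

  Pick $e_j\in U_j$. Let $z=\sum_j\lambda_je_j$ with
  $\sum_j|\lambda_j|=1$, and let
  $|\lambda_i|=\max_j|\lambda_j|\ge1/k$. By \ref{st:a} and \ref{st:b},
  $\norm{z+\lambda_i(u-e_i)}\le\norm{z}+2\eps$ for all $u\in U_i$. As
  $\diam U_i\ge\theta$, we obtain
  \[
    \theta|\lambda_i|\le2\norm{z}+4\eps
    \le2\norm{z}+\theta|\lambda_i|/2.
  \]
  So the $e_j$ are linearly independent, and the coordinate functionals
  on their span have norm at most $4/\theta$. Helly's lemma provides
  $g_i\in X^*$ with $\norm{g_i}\le5/\theta$ and $g_i(e_j)=\delta_{ij}$.
  Shrinking each $U_j$ around $e_j$ gives \ref{st:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RNP}]
  Let $(x_n)_{n\ge1}$ be dense in the linear span of $D$. We construct
  a tree $T$ with finite levels $T_m$, and for each node $r$ a cell
  $V_r$ and a weight $\mu_r$. The root has cell $Z$ and weight $1$.
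  Given $T_{m-1}$, apply Lemma~\ref{lem:cells} with $\eps=1/m$ to each
  $V_r$, $r\in T_{m-1}$. The $k$ cells obtained are attached to $k$
  successors of $r$, each of weight $\mu_r/k$. Then shrink all the
  cells of level $m$ together by Lemma~\ref{lem:stable}, with
  $F=\{x_1,\dots,x_m\}$ and $\eps=1/m$. This gives a seminorm $p_m$ and
  functionals $g_r$, $r\in T_m$. Write $K_r=K(V_r)$, and note that
  $\mu_r\le2^{-m}$ for $r\in T_m$.

  For $r\in T_n$, the weak$^*$ compact sets
  \[
    \sum_{s\in T_m,\ s\ge r}\frac{\mu_s}{\mu_r}K_s\subset K_r
    \qquad(m>n)
  \]
  decrease with $m$, have diameter at most $1/m$, and are at distance
  zero from $X$. Their intersection is therefore a single point
  $y_r\in X\cap K_r\subset D$. By uniqueness,
  \begin{equation}\label{eq:bush}
    y_r=\sum_{s\in T_m,\ s\ge r}\frac{\mu_s}{\mu_r}y_s\qquad(m>n).
  \end{equation}
  Let $C=\conv\{\pm y_r:r\in T\}$. By \eqref{eq:bush} and the nesting
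  of the sets $K_r$, for each $m$ every $c\in C$ can be written as
  \begin{equation}\label{eq:rep}
    c=\sum_{r\in T_m}(a_ru_r-b_rv_r),
  \end{equation}
  where $u_r,v_r\in C\cap K_r$, $a_r,b_r\ge0$ and
  $\sum_r(a_r+b_r)=1$.

  Put $A=\norm{f}+10/\theta\ge1$. Let $|\cdot|$ be the norm with unit
  ball $B_0=\cconv(C\cup A^{-1}B_X)$, so that
  $\norm{\cdot}\le|\cdot|\le A\norm{\cdot}$. Let $y_0$ be the vector at
  the root.

  \medskip
  \textbf{Claim 1.} The vector $y_0$ is a $\Delta$-point for every
  equivalent norm whose unit ball $B$ satisfies
  $C\subset B\subset B_0$.
  \medskip

  Since $f\le1$ on $B_0$ and $f(y_0)=1$, the vector $y_0$ has norm one.
  Let $r\in T_m$. The functional $f-2g_r$ is bounded in modulus by
  $1+2/m$ on $C$, by \eqref{eq:rep} and
  Lemma~\ref{lem:stable}\ref{st:c}, and by $1$ on $A^{-1}B_X$. Also
  $g_r(y_r)\ge1-1/m$ and $g_r(y_0)\le2^{-m}+1/m$. Hence
  \[
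    |y_0-y_r|\ge\frac{2(1-2/m-2^{-m})}{1+2/m},
  \]
  and the right side tends to $2$. The norm with ball $B$ dominates
  $|\cdot|$, and by \eqref{eq:bush} each slice of $B$ containing $y_0$
  contains some $y_r$ with $r\in T_m$. This proves the claim.

  Let $d(x)=\inf_{c\in C}\norm{x-c}$. The next claim is a uniform
  Kadets property near the points of $C$ with $|\cdot|$-norm one.

  \medskip
  \textbf{Claim 2.} If $z_i\to x$ weakly and
  $\eta>\max\{d(x),\limsup_id(z_i)\}$, then
  \[
    \limsup_i\norm{z_i-x}\le1-|x|+7A\eta.
  \]

  Choose $n$ with $\norm{x-x_n}<\eta$, and let $m\ge n$. Write $c\in C$
  as in \eqref{eq:rep}, and put
  \[
    \sigma=2\sum_r\min(a_r,b_r),\qquad
    c''=\sum_r\min(a_r,b_r)(u_r-v_r),\qquad c'=c-c''.
  \]
  Then $c'=\sum_r(a_r-b_r)w_r$ with $w_r\in\{u_r,v_r\}$. We have
  $|c'|\le1-\sigma$ and $|c''|\le\sigma$, so
  \[
    |c''|\le1-|c'|\le1-|x_n|+|x_n-c'|.
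  \]
  Lemma~\ref{lem:stable}\ref{st:b} gives $p_m(c'')\le1/m$, and then
  Lemma~\ref{lem:stable}\ref{st:a} gives
  $\norm{x_n-c'}\le p_m(x_n-c)+2/m$. Consequently
  \begin{align*}
    \norm{x_n-c}&\le|x_n-c'|+|c''|\\
    &\le1-|x_n|+2A\bigl(p_m(x_n-c)+2/m\bigr).
  \end{align*}
  For large $i$, apply this to some $c_i\in C$ with
  $\norm{z_i-c_i}<\eta$. The seminorm $p_m$ is weakly continuous and
  dominated by $\norm{\cdot}$, so $\limsup_ip_m(x_n-c_i)\le2\eta$. Thus
  \[
    \limsup_i\norm{z_i-x}\le2\eta+(1-|x|+A\eta)+4A\eta+4A/m,
  \]
  and the claim follows as $m\to\infty$.

  \medskip
  Away from $C$ we use the asymptotic convexity of the original norm.
  Define
  \[
    \Phi(x)=|x|+d(x)+\int_0^1\bigl(d(x)+s(\norm{x}-1)\bigr)^+\,ds.
  \]
  This function is convex, even and $(A+3)$-Lipschitz, and it equals
  $|\cdot|$ on $C$. In particular $\Phi(0)=0$. So $B=\{\Phi\le1\}$ is
  the unit ball of an equivalent norm $N$, and
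  $C\subset B\subset B_0\subset B_X$. By Claim~1, $N$ has a
  $\Delta$-point.

  \medskip
  \textbf{Claim 3.} The norm $N$ is AUC.
  \medskip

  Let $t>0$ and $b=\bar\delta_X(t)>0$. Suppose that $(z_i)\subset B$
  converges weakly to $x$ and $\norm{z_i-x}\ge t$. Put
  $\delta=1-\Phi(x)\ge0$. The three terms of $\Phi$ are weakly lower
  semicontinuous, and $\Phi(z_i)\le1$. So the upper limit of each term
  along the net exceeds its value at $x$ by at most $\delta$. For the
  second term this says that $\limsup_id(z_i)\le d(x)+\delta$.

  For the third term, we have $\liminf_id(z_i)\ge d(x)$, and
  $\liminf_i\norm{z_i}\ge\norm{x}+b$ by
  Lemma~\ref{lem:nets}\ref{nets:a}. Moreover $d(x)\le1$, and
  $d(x)+s(\norm{x}-1)\ge0$ for $0\le s\le d(x)$. It follows that
  \[
    \delta\ge\int_0^{d(x)}sb\,ds=\tfrac12b\,d(x)^2.
  \]
  Finally $\Phi(x)\le|x|+2d(x)$, so $1-|x|\le\delta+2d(x)$. Claim~2 now
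  yields
  \[
    t\le\delta+2d(x)+7A(d(x)+\delta)
    \le9A\bigl(\delta+\sqrt{2\delta/b}\bigr).
  \]
  Hence $\delta\ge\delta_0$ for some $\delta_0>0$ that depends on $t$
  but not on $x$ or on the net. The Lipschitz estimate for $\Phi$ gives
  $N(x)\le(1+\delta_0/(A+3))^{-1}$. Since $N$ is equivalent to
  $\norm{\cdot}$, Lemma~\ref{lem:nets}\ref{nets:b} proves the claim and
  the theorem.
\end{proof}

For example, $JT_*$ has an equivalent AUC norm with a $\Delta$-point,
although its dual is separable. We have not been able to obtain a
Daugavet-point in this generality.

\begin{quest}
  Does every AUC space without the RNP have an equivalent AUC norm with
  a Daugavet-point?
\end{quest}

\section{Open sets of Delta-points}\label{sec:open}

Proposition~\ref{prop:Daugavet} gives an infinite-dimensional convex set
of $\Delta$-points in an AUC space. We finish by showing that the
$\Delta$-points of such a space can never fill an open part of the
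sphere.

\begin{thm}\label{thm:interior}
  Let $X$ be a Banach space and let $x\in S_X$. Suppose that for some
  $r>0$ every $u\in S_X$ with $\norm{u-x}<r$ is a $\Delta$-point. Then
  $x$ is a super $\Delta$-point.
\end{thm}

As in Shvydkoy's proof that the Daugavet property passes from slices to
weakly open sets \cite{Shv}, we choose distant vectors one at a time and
average them. We steer the average towards $x$ by the Euclidean argument
behind Blackwell's approachability theorem \cite{Bla}.

\begin{proof}
  Let $W$ be a relative weak neighborhood of $x$ in $B_X$. There are an
  operator $Q\colon X\to\ell_2^n$ with $\norm{Q}\le1$ and $\gamma>0$
  such that $W$ contains every $y\in B_X$ with
  $\norm{Q(y-x)}_2<\gamma$.

  \medskip
  \textbf{Claim.} For all $k\ge0$ and $\eps>0$ there are
  $y_1,\dots,y_k\in B_X$ and $g\in S_{X^*}$ such that
  \[
    (1-g(x))+\sum_{j=1}^k(1+g(y_j))<\eps
    \quad\text{and}\quad
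    \Bigl\|\sum_{j=1}^kQ(y_j-x)\Bigr\|_2^2\le5k.
  \]

  The claim implies the theorem. Indeed, for $k>5/\gamma^2$ the average
  $y=\frac1k\sum_jy_j$ lies in $W$, and $\norm{x-y}\ge g(x-y)>2-\eps$.

  We prove the claim by induction on $k$, the case $k=0$ being trivial.
  Assume that it holds for $k$ and every positive error, and let
  $\eps>0$. First choose $0<\theta<1$ with $2\theta k<r$ and
  $8\theta k^2<1$. Then choose $0<\eta<1$ with $4\eta<\theta\eps$. Take
  $y_1,\dots,y_k$ and $g_0$ as in the claim with error $\eta$, and put
  \[
    v=x-\theta\sum_{j=1}^ky_j,\qquad s=\sum_{j=1}^kQ(y_j-x).
  \]
  We have $2\ge\norm{v}\ge g_0(v)>1+\theta k-\eta>0$. The unit vector
  $u=v/\norm{v}$ satisfies $\norm{u-x}\le2\norm{v-x}\le2\theta k<r$, so
  it is a $\Delta$-point. Since $\norm{s}_2\le2k$, we also have
  $\langle Q(u-x),s\rangle\le4\theta k^2<1/2$. Thus $u$ belongs to
  \[
    S=\{y\in B_X:\langle Q(y-x),s\rangle<1/2\},
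  \]
  which is a slice of $B_X$ (possibly the whole ball). Choose
  $y_{k+1}\in S$ and $g\in S_{X^*}$ with $g(u-y_{k+1})>2-\eta$. Then
  \[
    \norm{s+Q(y_{k+1}-x)}_2^2\le5k+1+4=5(k+1).
  \]
  Furthermore $1+g(y_{k+1})<\eta$ and
  $g(v)>(1-\eta)\norm{v}>1+\theta k-3\eta$. The last inequality reads
  \[
    (1-g(x))+\theta\sum_{j=1}^k(1+g(y_j))<3\eta.
  \]
  All its terms are non-negative, so
  \[
    (1-g(x))+\sum_{j=1}^{k+1}(1+g(y_j))<\frac{3\eta}{\theta}+\eta<\eps.
    \qedhere
  \]
\end{proof}

A space with the Kadets property has no super $\Delta$-points, so we
obtain the following.

\begin{cor}
  If $X$ has the Kadets property, and in particular if $X$ is AUC, then
  its $\Delta$-points form a closed nowhere dense subset of $S_X$.
\end{cor}

If instead all unit vectors are $\Delta$-points, then
Theorem~\ref{thm:interior} applies to each of them. This answers
\cite[Question~4.1]{BLR}.

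\begin{cor}
  A Banach space has the DLD2P if and only if it has the DD2P. In
  particular, the DLD2P implies that every non-empty relatively weakly
  open subset of the unit ball has diameter $2$.
\end{cor}

\end{document}
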